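\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Sharp stability of Gaussian isoperimetry]{Sharp Stability of Gaussian Isoperimetry along a Complete Ricci Flow}
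\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative Gaussian isoperimetric inequality for conjugate heat-kernel measures on every complete super Ricci flow, with the optimal exponent and a dimension-free constant. No curvature or entropy bound is assumed, and sets may be replaced by partitions into any finite number of cells. To an $n$-dimensional flow and a basepoint we attach one map into a Euclidean space of dimension at most $2n$. Every partition with isoperimetric deficit $\delta$ lies within $C\sqrt\delta$ of the pull-back, under this map, of a Gaussian minimizer. We also give an exact formula for the deficit and determine all cases of equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among subsets of $\R^n$ with standard Gaussian measure $v$, a half-space has the least Gaussian perimeter \cite{Bor75,ST74}. This perimeter is $I(v)$, where $I=\Phi'\circ\Phi^{-1}$ and $\Phi$ is the normal distribution function. Two refinements concern us here. Barchiesi--Brancolini--Julin \cite{BBJ17} showed that a set of perimeter $I(v)+\delta$ is $C(v)\sqrt\delta$-close to a half-space. Milman--Neeman \cite{MN22} found the minimizers among partitions into $q\le n+1$ cells.

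To describe these minimizers, put $k=q-1$. Let $p_1,\dots,p_q\in\R^k$ be the vertices of a regular simplex $\Sigma$ with unit edges and center $0$. The cones
\[
\cC_i=\{z\in\R^k:\ip{p_i}{z}=\max\nolimits_j\ip{p_j}{z}\},
\]
with ties assigned to the least index, partition $\R^k$. A \emph{simplicial partition} of $\R^N$ has cells $\{y:w+Oy\in\cC_i\}$, where $w\in\R^k$ and $O:\R^N\to\R^k$ is linear with $OO^T=\Id$. We write $I_q(v)$ for the total Gaussian area of the interfaces of a simplicial partition whose cells have measures $v=(v_1,\dots,v_q)$. In particular $I_2(v_1,v_2)=I(v_1)$.

Koirala \cite[Theorem~1.1]{Koi26} proved that a conjugate heat-kernel measure $\nu$ at scale $\tau$ on a closed Ricci flow satisfies
\begin{equation}\label{eq:koirala}
\sqrt{2\tau}\,\Per_\nu(E)\ge I(\nu(E)).
\end{equation}
In this paper we remove the compactness hypothesis, pass from sets to partitions, and add to \eqref{eq:koirala} a remainder of the optimal order.

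Throughout, $(M^n,g_t)_{t\in[s,t_0]}$ is a \emph{complete super Ricci flow}: $M$ is connected and without boundary, $g_t$ is a smooth family of complete metrics, and
\[
\cR:=\partial_tg_t+2\Ric_{g_t}\ge0.
\]
Let $K$ be the minimal heat kernel of $\Box=\partial_t-\Delta_{g_t}$, and let $d\nu_{x,t;r}=K(x,t;\cdot,r)\,dg_r$. These are probability measures (Lemma~\ref{lem:heat}). Fix $x_0\in M$ and set $\tau=t_0-s$ and $\nu=\nu_{x_0,t_0;s}$. The perimeter $\Per_\nu(E)$ is $\int_{\partial^*E}K(x_0,t_0;\cdot,s)\,d\mathcal H^{n-1}_{g_s}$ if $E$ has locally finite perimeter, and $+\infty$ otherwise.

A \emph{partition} $\Omega=(\Omega_1,\dots,\Omega_q)$ of $M$ will always consist of $q\ge2$ Borel cells with $v_i=\nu(\Omega_i)>0$. Its perimeter and deficit are
\[
\Per_\nu(\Omega)=\frac12\sum_i\Per_\nu(\Omega_i),\qquad
\delta(\Omega)=\sqrt{2\tau}\,\Per_\nu(\Omega)-I_q(v).
\]

\begin{theorem}[Isoperimetry and rigidity]\label{thm:iso}
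Every partition satisfies $\delta(\Omega)\ge0$. Equality holds if and only if a time-independent diffeomorphism identifies the flow with a product $(\R^{k}\times M',g_{\rm Euc}+g_t')$ and each $\Omega_i$, up to a null set, with $\cC_i\times M'$.
\end{theorem}

A stability statement needs a replacement for half-spaces and simplicial partitions on a curved flow. Given a Borel map $Y:M\to\R^N$, define the asymmetry
\[
\mathcal A_Y(\Omega)=\inf_{\Omega'}\ \frac12\sum_{i=1}^q\nu\bigl(\Omega_i\,\triangle\,Y^{-1}(\Omega_i')\bigr),
\]
where $\Omega'$ runs over the simplicial partitions of $\R^N$ into $q$ cells. If $N<k$ there are none, and we set $\mathcal A_Y(\Omega)=1$. Our main result says that a single map $Y$ serves for all partitions at once.

\begin{theorem}[Sharp stability]\label{thm:stab}
Let $0<\varepsilon\le1$. There is a map $Y:M\to\R^N$ with $N\le(1+\varepsilon)n$, depending only on the flow, $x_0$ and $\varepsilon$, such that for every $q\ge2$ and every partition $\Omega$ into $q$ cells,
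\begin{equation}\label{eq:main}
\sqrt{2\tau}\,\Per_\nu(\Omega)\ \ge\ I_q(v)+c\,\varepsilon^2\,\mathcal A_Y(\Omega)^2 .
\end{equation}
The constant $c>0$ depends only on $\min_iv_i$. On static Euclidean space, $Y(y)=(y-x_0)/\sqrt{2\tau}$.
\end{theorem}

The exponent $2$ cannot be lowered (Remark~\ref{rem:sharp}). Taking $\varepsilon=1$ gives $N\le2n$ and a dimension-free inequality, while $\varepsilon<1/n$ gives $N\le n$. For $q=2$ the theorem says that a set which misses equality in \eqref{eq:koirala} by $\delta$ is $C\sqrt\delta$-close in $\nu$-measure to a set $\{\ip{Y}{e}<r\}$. We do not optimize the dependence of $c$ on $\min_iv_i$. For $q>n+1$ we show that the deficit is bounded away from zero (Corollary~\ref{cor:gap}), but we do not determine its infimum.

Both theorems start from one identity. Evolve the cells by the heat equation, and let $w(x,t)\in\R^k$ be the offset of the simplicial partition with measures $\nu_{x,t;s}(\Omega_i)$. Put $b=2(t-s)$ and $\ell=\sqrt b\,w$. In the Euclidean model $\ell$ is an affine map with orthonormal gradients, and in general the deficit measures exactly how far $\ell$ is from such a map. For $q=2$ on a Ricci flow, Theorem~\ref{thm:deficit} reads
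\[
\Per_\nu(E)-\frac{I(\nu(E))}{\sqrt{2\tau}}
=\int_s^{t_0}\frac{t_0-t}{2\tau\,b^{3/2}}\int_M\Phi'(w)\Bigl[(1-|\nabla\ell|^2)^2+2b|\nabla^2\ell|^2\Bigr]\,d\nu_{x_0,t_0;t}\,dt .
\]
The map $\ell$ depends on the partition, and as $t\downarrow s$ the weight $\Phi'(w)$ sees only the interface. We therefore work near $t_0$. There the weight can be removed at the cost of passing from $L^2$ to $L^{4/3}$, which keeps the rate $\sqrt\delta$. We show that $\ell$ is then close to a fixed finite-dimensional space of singular vectors of the heat operator. The map $Y$ is obtained by carrying this space back to time $s$ with the adjoint heat operator. Finally, hypercontractivity allows the $L^{4/3}$ errors to be absorbed by the concavity of $I_q$.

We now describe the closest earlier work. Koirala's proof of \eqref{eq:koirala} follows Bakry--Ledoux \cite{BL96}. His paper also contains a half-space stability theorem \cite[Section~6]{Koi26}, which assumes almost Euclidean Nash entropy and gives no rate. Li \cite{Li26} proves the functional form of \eqref{eq:koirala} for weighted super Ricci flows of bounded geometry. Chow--Koirala \cite{CK26} obtain splitting and almost splitting from the Fisher metric of the heat kernel, and Colding--Minicozzi \cite{CM} obtain splitting from low eigenvalues. In Gauss space, the idea that $\ell$ is affine or almost affine for extremal or almost extremal sets is due to Carlen--Kerce \cite{CaK01} and Mossel--Neeman \cite{MoN15}; see also Eldan \cite{Eld15}, and Heilman \cite{Hei19} for partitions. On static weighted manifolds, Mai--Ohta \cite{MO21} compare an almost extremal set with a sublevel set of a guiding function that depends on the set.

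The static counterpart of Theorem~\ref{thm:iso}, for weighted manifolds, appears in the recent preprint \cite{LG26}. It is proved there by applying the heat flow to the cells and establishing a parabolic Schwarz lemma; see \cite{Sul26,MV26} for related work. Our estimate \eqref{eq:schwarz} is the evolving-metric analogue of that lemma, and for $q=2$ it is Bamler's gradient estimate \cite[Theorem~4.1]{Bam20}. We claim no novelty for this general strategy. What is added here is the deficit formula on flows without curvature bounds and, above all, Theorem~\ref{thm:stab}.

Section~\ref{sec:heat} provides the heat-flow tools on complete flows, and Section~\ref{sec:model} studies the simplicial model. The deficit formula and Theorem~\ref{thm:iso} are proved in Section~\ref{sec:deficit}. We construct $Y$ in Section~\ref{sec:coord} and prove Theorem~\ref{thm:stab} in Section~\ref{sec:stab}.

\section{Heat flow without curvature bounds}\label{sec:heat}

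We write
\[
P_{r,t}f(x)=\int_Mf\,d\nu_{x,t;r},\qquad \nu_t=\nu_{x_0,t_0;t},\qquad a=2(t_0-t),\qquad b=2(t-s),
\]
with $\nu_{t_0}=\delta_{x_0}$. The Bochner formula takes the form
\begin{equation}\label{eq:bochner}
\Box\ip{\nabla\phi}{\nabla\psi}=\ip{\nabla\Box\phi}{\nabla\psi}+\ip{\nabla\phi}{\nabla\Box\psi}-2\ip{\nabla^2\phi}{\nabla^2\psi}-\cR(\nabla\phi,\nabla\psi).
\end{equation}
The next lemma replaces compactness in all that follows. Part (i) is due to Kuwada--Philipowski \cite{KP11}.

\begin{lemma}\label{lem:heat}
Let $s\le r<t\le t_0$ and $x\in M$.
\begin{enumerate}
\item[(i)] $P_{r,t}1=1$.
\item[(ii)] Let $\phi$ be smooth and bounded on $M\times[r,t]$. If the positive or the negative part of $\Box\phi$ is integrable against $d\nu_{x,t;t'}\,dt'$, then
\[
\phi(x,t)=P_{r,t}\phi(x)+\int_r^tP_{t',t}(\Box\phi)(x)\,dt'.
\]
\item[(iii)] Let $\psi$ be a smooth bounded solution of $\Box\psi=0$ on $M\times[r,t_0]$. Then $(t-r)|\nabla\psi|^2$ is bounded. If $|\nabla\psi|$ is bounded at time $r$, it is bounded on $M\times[r,t_0]$.
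\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varrho(x,t)=d_{g_t}(x_0,x)$ is continuous and proper on $M\times[s,t_0]$. At a point where $\varrho\ge1$, take a minimizing geodesic from $x_0$ with arclength $\sigma$, and vary it by the fields $\min(\sigma,1)V$ with $V$ parallel. As in \cite[Lemma~8.3(a)]{Per02}, this gives a smooth upper barrier for $\varrho$ with unit gradient and
\[
\Delta\varrho\le C_0-\int\Ric(\partial_\sigma,\partial_\sigma),\qquad
\partial_t\varrho=\frac12\int\partial_tg(\partial_\sigma,\partial_\sigma)\ge-\int\Ric(\partial_\sigma,\partial_\sigma)
\]
at that point. Here $C_0$ depends only on $n$ and the curvature on the compact set $\{\varrho\le1\}$. Let $\eta=\chi(\varrho/R)$, where $R>1$ and $\chi$ decreases smoothly from $1$ on $[0,1]$ to $0$ on $[2,\infty)$. Then $\eta$ has compact support, and $|\nabla\eta|\le C/R$ and $\Box\eta\le C/R$ in the sense of lower barriers.

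Let $P^j$ be the Dirichlet heat operators of an exhaustion $M_j$ by smooth precompact domains, so that $P^j\uparrow P$. For large $j$, the maximum principle gives $P^j_{r,t}1\ge\eta-C(t-r)/R$. Letting $j\to\infty$ and then $R\to\infty$ proves (i).

The function $\phi-P^j_{r,t}\phi-\int_r^tP^j_{t',t}\Box\phi\,dt'$ solves the heat equation in $M_j$, with zero initial values and lateral values $\phi$. Its modulus is therefore at most $\sup|\phi|\,(1-P^j_{r,t}1)$, which tends to $0$. Monotone convergence gives (ii).

For (iii), let $B=(t-r+\theta)\eta^2|\nabla\psi|^2+\psi^2$, with $\theta=0$ for the first claim and $\theta=1$ for the second. By \eqref{eq:bochner},
\[
\Box(\eta^2|\nabla\psi|^2)\le(2\eta\Box\eta+6|\nabla\eta|^2)|\nabla\psi|^2 .
\]
Hence $\Box B\le-\frac12|\nabla\psi|^2$ for large $R$, and $B$ has no maximum at a point with $t>r$ and $\eta\nabla\psi\ne0$. It follows that $B\le\sup\psi^2+\sup(\theta|\nabla\psi(\cdot,r)|^2)$. Let $R\to\infty$.
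\end{proof}

For $\phi$ as in (ii), with $(x,t)=(x_0,t_0)$, the function $t\mapsto\int\phi\,d\nu_t$ is absolutely continuous with derivative $\int\Box\phi\,d\nu_t$. We use this without further comment. On closed flows the following estimates are in \cite{Koi26,HN14,Bam20}.

\begin{proposition}\label{prop:func}
The following hold on every complete super Ricci flow.
\begin{enumerate}
\item[(i)] Inequality \eqref{eq:koirala} holds for all Borel sets and all basepoints.
\item[(ii)] If $f$ is bounded and locally Lipschitz, then
\[
\Ent_{\nu_t}(f^2)\le2a\int|\nabla f|^2d\nu_t,\qquad \Var_{\nu_t}f\le a\int|\nabla f|^2d\nu_t.
\]
If $|\nabla f|\le L$, then $\nu_t(|f-\int f\,d\nu_t|\ge R)\le2e^{-R^2/(2aL^2)}$.
\item[(iii)] If $f$ is bounded and $r<t$, then
\[
2(t-r)|\nabla P_{r,t}f|^2\le P_{r,t}(f^2),\qquad \Var_{\nu_t}P_{r,t}f\le\frac{a(t)}{a(r)}\Var_{\nu_r}f.
\]
\item[(iv)] If $a(r)=3a(t)$, then $P_{r,t}$ is a contraction $L^2(\nu_r)\to L^4(\nu_t)$ and $L^{4/3}(\nu_r)\to L^2(\nu_t)$.
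\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be smooth and constant outside a compact set, and let $\psi$ be its heat flow. By Lemma~\ref{lem:heat}, $\psi$ and $\nabla\psi$ are bounded, so the usual pointwise computations can be integrated.

Suppose $0<f<1$, and let $\Psi=(I(\psi)^2+a|\nabla\psi|^2)^{1/2}$. From $II''=-1$, \eqref{eq:bochner} and Kato's inequality,
\[
\Box\Psi^2\le-2|\nabla I(\psi)|^2-2a|\nabla^2\psi|^2\le-2|\nabla\Psi|^2.
\]
Thus $\Box\Psi\le0$, and $I(\int f\,d\nu)\le\int I(f)\,d\nu+\sqrt{2\tau}\int|\nabla f|\,d\nu$. If $\Per_\nu(E)<\infty$, Lipschitz cutoffs and mollification produce such functions with $f_j\to\mathbf 1_E$ in $L^1(\nu)$ and $\int|\nabla f_j|\,d\nu\to\Per_\nu(E)$. This proves (i).

For $f>0$ we have $\Box(\psi\log\psi)=-|\nabla\psi|^2/\psi$ and $\Box(|\nabla\psi|^2/\psi)\le0$. These give the log-Sobolev inequality, which extends to the stated class by the same approximation. The rest of (ii) follows by linearization and Herbst's argument. For (iii), use $\Box(\psi^2+2(t-r)|\nabla\psi|^2)\le0$ and $\frac d{da}\Var_{\nu_t}\psi=\int|\nabla\psi|^2d\nu_t\ge a^{-1}\Var_{\nu_t}\psi$, and approximate a general $f$. Part (iv) follows from (ii) by Gross's argument \cite{Gro75}: the $L^p(\nu_t)$ norm of a positive solution is nonincreasing when $(p-1)a$ is a positive constant.
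\end{proof}

\section{The simplicial model}\label{sec:model}

We identify a probability vector $(u_1,\dots,u_q)$ with the point $u=\sum u_ip_i\in\Sigma$. Note that $\ip{p_i}{p_j}=\frac12(\delta_{ij}-\frac1q)$. The unit vectors $n_{ij}=p_i-p_j$ span $\R^k$, and by polarization a symmetric form $S$ is determined by the numbers $S(n_{ij},n_{ij})$.

Let $\gamma$ denote both the standard Gaussian measure and its density. Set $h(z)=\max_i\ip{p_i}z$, $W_{ij}=\overline{\cC_i}\cap\overline{\cC_j}$, and
\[
F=h*\gamma,\qquad H=\nabla^2F,\qquad A_{ij}(w)=\int_{W_{ij}}\gamma(y-w)\,d\mathcal H^{k-1}(y)>0 .
\]
All derivatives of $F$ of positive order are bounded. The point $u=\nabla F(w)$ has coordinates $u_i=\gamma(\cC_i-w)$. As a measure, $\nabla^2h=\sum_{i<j}n_{ij}\otimes n_{ij}\,\mathcal H^{k-1}|_{W_{ij}}$. Together with the divergence theorem, this gives
\begin{equation}\label{eq:H}
\nabla_wu_i=\sum_{j\ne i}A_{ij}n_{ij},\qquad H=\sum_{i<j}A_{ij}\,n_{ij}\otimes n_{ij}>0 .
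\end{equation}
For $u\in\operatorname{int}\Sigma$, the function $F-\ip u\cdot\ge h-\ip u\cdot$ tends to infinity. Hence $\nabla F$ is a diffeomorphism onto $\operatorname{int}\Sigma$. Gaussian integration by parts and the homogeneity of $h$ yield
\begin{equation}\label{eq:legendre}
I_q(u)=\sum_{i<j}A_{ij}=\tr H=\int\ip{\nabla h(w+z)}{z}\,d\gamma(z)=F(w)-\ip{u}{w}.
\end{equation}
Thus $-I_q$ is the Legendre transform of $F$, and
\begin{equation}\label{eq:DI}
\nabla I_q=-w,\qquad\nabla^2I_q=-H^{-1}.
\end{equation}

\begin{lemma}\label{lem:model}
Let $u=\nabla F(w)$. For every set $J$ of indices and every index $j$,
\begin{equation}\label{eq:cut}
I\Bigl(\sum_{i\in J}u_i\Bigr)\le\sum_{i\in J,\,l\notin J}A_{il},\qquad
\frac12\sum_iI(u_i)\le I_q(u)\le\sum_{i\ne j}I(u_i)\le q .
\end{equation}
Moreover, with constants depending only on $q$,
\begin{equation}\label{eq:A}
|\nabla\log A_{ij}|\le|w|+\sqrt k,\qquad A_{ij}\ge c\,(u_iu_j)^4,\qquad |w|^2\le C\max_i\log(1/u_i).
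\end{equation}
\end{lemma}

\begin{proof}
The first inequality is Euclidean Gaussian isoperimetry for $\bigcup_{i\in J}(\cC_i-w)$. Summing it over singletons gives the second. By \eqref{eq:legendre}, $I_q(u)=\sum_{i\ne j}\int_{\cC_i-w}\ip{n_{ij}}z\,d\gamma$ for fixed $j$. Each term is at most $I(u_i)$, its value on a half-space of measure $u_i$.

Let $\mathbb E$ be the average over $W_{ij}$ with weight $\gamma(y-w)$, so that $\nabla\log A_{ij}=\mathbb E(y-w)$. Since $W_{ij}$ is a cone, $r^{k-1}\int_{W_{ij}}\gamma(ry-w)$ does not depend on $r$. Differentiating gives $\mathbb E\ip y{y-w}=k-1$. Therefore $\mathbb E|y-w|^2\le k+|w|(\mathbb E|y-w|^2)^{1/2}$, which gives the first bound in \eqref{eq:A}.

Put $m_i=h(w)-\ip{p_i}w\ge0$. Comparing $i$ with a maximizing index gives $u_i\le e^{-m_i^2/2}$. Since $\ip{n_{ij}}w=m_j-m_i$, the third bound follows. The point $y=w+2m_ip_i+2m_jp_j$ lies in $W_{ij}$, and $|y-w|^2\le2(m_i^2+m_j^2)$. Integrating over $y+W_{ij}\subset W_{ij}$ gives $A_{ij}\ge ce^{-|y-w|^2}\ge c(u_iu_j)^4$.
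\end{proof}

Write $F_3,F_4$ for the third and fourth derivatives of $F$. For symmetric matrices $S,S'$, put $F_3(S)_\mu=\sum F_{\mu\alpha\beta}S_{\alpha\beta}$ and
\[
\cQ(S,S')=\ip{H^{-1}F_3(S)}{F_3(S')}-\sum F_{\alpha\beta\mu\lambda}S_{\alpha\beta}S'_{\mu\lambda}.
\]
Differentiating $\Delta F=F-\ip w{\nabla F}$ once and twice gives $F_3(\Id)=-Hw$ and $F_4(\Id,S)=-\tr(HS)-\ip{F_3(S)}w$. Hence
\begin{equation}\label{eq:QId}
H^{-1}F_3(\Id)=-w,\qquad \cQ(\Id,S)=\tr(HS).
\end{equation}

\begin{proposition}\label{prop:Q}
For every symmetric $S$, we have $\cQ(S,S)\ge\sum_{i<j}A_{ij}\,S(n_{ij},n_{ij})^2$.
\end{proposition}

This is the second-variation inequality for the simplicial partition along linear vector fields, so it is contained in the results of \cite{MN22,MX25}. We give a short proof from Cordero-Erausquin's matrix Brascamp--Lieb inequality \cite[Section~3]{CE19}, which builds on a notion of Raufi. We need the following special case. Let $B$ be a smooth integrable map from $\R^k$ to positive definite matrices such that, for all vectors $U_1,\dots,U_k$,
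\begin{equation}\label{eq:nakano}
-\sum_{\alpha,\beta}\ip{B\,\partial_\beta(B^{-1}\partial_\alpha B)U_\alpha}{U_\beta}\ge\sum_\alpha\ip{BU_\alpha}{U_\alpha}.
\end{equation}
Then every $C^1$ field $V$ with $\int\ip{BV}V<\infty$ satisfies
\begin{equation}\label{eq:BL}
\min_z\int\ip{B(V-z)}{V-z}\le\sum_\alpha\int\ip{B\,\partial_\alpha V}{\partial_\alpha V}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
Let $h_r(y)=r\log\sum_ie^{\ip{p_i}y/r}$ for $r>0$. We claim that $B=\gamma(y-w)\nabla^2h_r(y)$ satisfies \eqref{eq:nakano}. The Gaussian factor contributes exactly the right-hand side. After scaling to $r=1$, it remains to check that
\begin{equation}\label{eq:softmax}
\ip{(\nabla^2h_1)^{-1}\nabla^3h_1(U)}{\nabla^3h_1(U)}-\nabla^4h_1(U,U)\ge0
\end{equation}
for the matrix $U$ with columns $U_\alpha$. Only the symmetric part of $U$ enters, so take $U$ symmetric.

Choose a vertex $p_i$ with probability proportional to $e^{\ip{p_i}y}$, and let $X$ be this vertex minus its mean. The derivatives of $h_1$ of orders two to four are the cumulants of $X$. With $D=\mathbb E\,X\otimes X=\nabla^2h_1$,
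\[
\nabla^3h_1(U)=\mathbb E[U(X,X)X],\qquad \nabla^4h_1(U,U)=\Var U(X,X)-2\tr(UDUD).
\]
The values of $X$ are affinely independent, so $U(X,X)=\text{const}+\ip\xi X$ for some $\xi$. Then $\nabla^3h_1(U)=D\xi$ and $\Var U(X,X)=\ip{D\xi}\xi$. The left side of \eqref{eq:softmax} equals $2\tr(UDUD)\ge0$, as claimed.

As $r\downarrow0$, $h_r\to h$ uniformly, so $\nabla^2h_r\to\nabla^2h$ as tempered distributions. If $V$ is smooth and affine outside a compact set, \eqref{eq:BL} becomes in the limit
\begin{equation}\label{eq:walls}
\min_z\sum_{i<j}\int_{W_{ij}}\ip{n_{ij}}{V-z}^2\le\sum_{i<j}\int_{W_{ij}}|\nabla\ip{n_{ij}}V|^2 .
\end{equation}
Here and below, integrals over $W_{ij}$ carry the weight $\gamma(x)$, where $x=y-w$. Differentiating $H=\nabla^2h*\gamma$ under the integral gives
\[
F_3(S)=\sum_{i<j}n_{ij}\int_{W_{ij}}\ip{n_{ij}}{Sx},\qquad
F_4(S,S)=\sum_{i<j}\int_{W_{ij}}\bigl(\ip{n_{ij}}{Sx}^2-|Sn_{ij}|^2\bigr).
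\]
Consequently
\begin{equation}\label{eq:Qmin}
\cQ(S,S)=\sum_{i<j}A_{ij}|Sn_{ij}|^2-\min_z\sum_{i<j}\int_{W_{ij}}\ip{n_{ij}}{Sx-z}^2 .
\end{equation}
Apply \eqref{eq:walls} to
\[
V=Sx-\sum_{i<j}\chi_{ij}(y)\,S(n_{ij},n_{ij})\ip{n_{ij}}y\,n_{ij},
\]
where $\chi_{ij}\in C_c^\infty(\R^k;[0,1])$ is supported away from the other walls. On $W_{ij}$ we have $V=Sx$ and $\nabla\ip{n_{ij}}V=Sn_{ij}-\chi_{ij}S(n_{ij},n_{ij})n_{ij}$. Let $\chi_{ij}\to1$ almost everywhere on $W_{ij}$. We find that the minimum in \eqref{eq:Qmin} is at most $\sum A_{ij}\bigl(|Sn_{ij}|^2-S(n_{ij},n_{ij})^2\bigr)$, which proves the proposition.
\end{proof}

\section{The deficit formula and rigidity}\label{sec:deficit}

Let $f:M\to\Sigma$ be Borel with $\int f\,d\nu\in\operatorname{int}\Sigma$. A partition corresponds to $f=\sum p_i\mathbf 1_{\Omega_i}$. Since $K>0$, the solution $u=P_{s,t}f$ takes values in $\operatorname{int}\Sigma$ for $t>s$. Define
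\[
w=(\nabla F)^{-1}(u),\qquad \ell=\sqrt b\,w,\qquad \ell_{ij}=\ip{n_{ij}}\ell,\qquad Z^{\alpha\beta}=\ip{\nabla\ell^\alpha}{\nabla\ell^\beta}-\delta^{\alpha\beta}.
\]
From now on $H,A_{ij},F_3,\cQ$ are evaluated at $w(x,t)$. Set
\begin{align*}
G&=-\tr(HZ)=\sum_{i<j}A_{ij}\bigl(1-|\nabla\ell_{ij}|^2\bigr),\\
\cD&=\cQ(Z,Z)+b\sum_{i<j}A_{ij}\bigl(2|\nabla^2\ell_{ij}|^2+\cR(\nabla\ell_{ij},\nabla\ell_{ij})\bigr).
\end{align*}
Proposition~\ref{prop:Q} gives
\begin{equation}\label{eq:Dlower}
\cD\ge\sum_{i<j}A_{ij}\Bigl[(1-|\nabla\ell_{ij}|^2)^2+2b|\nabla^2\ell_{ij}|^2+b\,\cR(\nabla\ell_{ij},\nabla\ell_{ij})\Bigr]\ge0 .
\end{equation}

\begin{proposition}[Monotonicity formula]\label{prop:mono}
For $t>s$,
\begin{equation}\label{eq:evol}
\Box\ell=\frac{H^{-1}F_3(Z)}{\sqrt b},\qquad
\Box\frac{I_q(u)}{\sqrt b}=-\frac{G}{b^{3/2}},\qquad
\Box\bigl(\sqrt b\,G\bigr)=\frac{\cD}{\sqrt b}.
\end{equation}
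Moreover,
\begin{equation}\label{eq:schwarz}
0\le G\le I_q(u),
\end{equation}
and
\begin{equation}\label{eq:GD}
\sqrt{b(t)}\int G\,d\nu_t=\int_s^tb(r)^{-1/2}\int\cD\,d\nu_r\,dr .
\end{equation}
\end{proposition}

\begin{proof}
Let $S^{\alpha\beta}=\ip{\nabla w^\alpha}{\nabla w^\beta}$, so that $bS=\Id+Z$. In this proof, subscripts $l,m$ denote covariant derivatives in an orthonormal frame, and repeated ones are summed. From $u=\nabla F(w)$ and $\Box u=0$,
\[
u_l=Hw_l,\qquad u_{lm}=Hw_{lm}+F_3(w_l,w_m,\cdot),\qquad H\Box w=F_3(S).
\]
The last equation and \eqref{eq:QId} give the formula for $\Box\ell$. Differentiating the same equation and pairing with $w_l$, we get
\[
\ip{u_l}{(\Box w)_l}=-\cQ(S,S)+2F_3(w_{lm},w_l,w_m).
\]
Let $\cE=\ip{u_l}{w_l}=\tr(HS)$. When we apply \eqref{eq:bochner}, the terms containing $F_3(w_{lm},w_l,w_m)$ cancel, and
\[
\Box\cE=-\cQ(S,S)-2\ip{Hw_{lm}}{w_{lm}}-\cR_{lm}\ip{Hw_l}{w_m}.
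\]
By \eqref{eq:QId}, $b^2\cQ(S,S)=I_q(u)-2G+\cQ(Z,Z)$. Hence $b^2\Box\cE=-I_q(u)+2G-\cD$. By \eqref{eq:DI}, $\Box I_q(u)=\cE$. Since $G=I_q(u)-b\cE$ and $b'=2$, we obtain the second formula in \eqref{eq:evol}, and also
\[
b\,\Box G=-b\cE-b^2\Box\cE=-G+\cD .
\]
This is the third formula.

To prove \eqref{eq:schwarz}, fix $0<\lambda<1$ and $r>s$. Apply the third formula to $\lambda u$ on $M\times[r,t_0]$, with $2(t-r)$ in place of $b$. This solution has bounded gradient and stays in a compact subset of $\operatorname{int}\Sigma$. The corresponding function $\sqrt b\,G$ is thus a bounded supersolution that tends uniformly to $0$ as $t\downarrow r$. By Lemma~\ref{lem:heat}(ii) it is nonnegative. Letting $r\downarrow s$ and $\lambda\uparrow1$ gives $G\ge0$, and $G\le I_q(u)$ because $\cE\ge0$. Now $0\le\sqrt b\,G\le q\sqrt b$, so the same lemma gives \eqref{eq:GD}.
\end{proof}

For $q=2$, \eqref{eq:schwarz} says that the heat flow $\psi$ of a function with values in $[0,1]$ satisfies
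\begin{equation}\label{eq:bamler}
\sqrt b\,|\nabla\psi|\le I(\psi).
\end{equation}
The next lemma identifies the initial value of the monotone quantity.

\begin{lemma}\label{lem:limit}
For every partition, $\lim_{t\downarrow s}b^{-1/2}\int I_q(u)\,d\nu_t=\Per_\nu(\Omega)$.
\end{lemma}

\begin{proof}
As $t\downarrow s$, we have $u_i\to\mathbf 1_{\Omega_i}$ in $L^1_{\rm loc}$, while $g_t$ and the density of $\nu_t$ converge locally uniformly. By lower semicontinuity, \eqref{eq:bamler} and \eqref{eq:cut},
\[
\Per_\nu(\Omega)\le\liminf_{t\downarrow s}\frac12\sum_i\int|\nabla u_i|\,d\nu_t\le\liminf_{t\downarrow s}b^{-1/2}\int I_q(u)\,d\nu_t .
\]

For the opposite inequality, assume $\Per_\nu(\Omega)<\infty$. Let $\sigma$ be the restriction of $\mathcal H^{n-1}_{g_s}$ to $\bigcup\partial^*\Omega_i$. At $\sigma$-almost every $y$, exactly two reduced boundaries meet, and the two cells blow up to complementary half-spaces \cite[Theorems~3.59 and~4.17]{AFP}. Put
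\[
\Theta(x,t)=\int K(x,t;y,s)\,d\sigma(y)=\Per_{\nu_{x,t;s}}(\Omega),\qquad R=\frac{I_q(u)}{\sqrt b\,\Theta}.
\]
The semigroup property gives $\int\Theta\,d\nu_t=\Per_\nu(\Omega)$, so $\Theta$ is finite almost everywhere. By \eqref{eq:cut} and Proposition~\ref{prop:func}(i), $0\le R\le2$. By Fubini's theorem,
\[
b^{-1/2}\int I_q(u)\,d\nu_t=\int\Bigl(\int R\,d\pi_{y,t}\Bigr)K(x_0,t_0;y,s)\,d\sigma(y),
\qquad d\pi_{y,t}(x)=\frac{K(x,t;y,s)}{K(x_0,t_0;y,s)}\,d\nu_t(x),
\]
and each $\pi_{y,t}$ is a probability measure. It is therefore enough to show that $\limsup\int R\,d\pi_{y,t}\le1$ at each point $y$ as above.

Use $g_s$-normal coordinates at $y$, dilated by $b^{-1/2}$. We may assume that $\Omega_i$ and $\Omega_j$ converge in $L^1_{\rm loc}$ to $\{z_1>0\}$ and $\{z_1<0\}$. The rescaled heat kernel converges locally uniformly to the $n$-dimensional Gaussian $\gamma(\xi-z)$. This is the usual short-time asymptotic for a Dirichlet kernel near $y$. The difference between $K$ and that kernel is a nonnegative conjugate solution with mass at most one and zero terminal values, so it stays bounded near $y$ by interior estimates.

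At a fixed rescaled point $\xi$ we conclude that $u_i\to\Phi(\xi_1)$ and $u_j\to1-\Phi(\xi_1)$, and that the other coordinates tend to $0$. By \eqref{eq:cut}, $\limsup I_q(u)\le\Phi'(\xi_1)$. Lower semicontinuity of perimeter gives $\liminf\sqrt b\,\Theta\ge\Phi'(\xi_1)$. Hence $\limsup R\le1$ at every $\xi$. The rescaled density of $\pi_{y,t}$ tends to $\gamma(\xi)$, and Fatou's lemma applied to $2-R$ finishes the proof.
\end{proof}

\begin{theorem}[Deficit formula]\label{thm:deficit}
For every partition,
\[
\Per_\nu(\Omega)-\frac{I_q(v)}{\sqrt{2\tau}}
=\int_s^{t_0}\frac1{b^{3/2}}\int G\,d\nu_t\,dt
=\frac1{4\tau}\int_s^{t_0}\frac a{b^{3/2}}\int\cD\,d\nu_t\,dt .
\]
\end{theorem}

\begin{proof}
Integrate the second formula of \eqref{eq:evol} over $[t,t_0]$, use $u(x_0,t_0)=v$, and apply Lemma~\ref{lem:limit}. This gives the first equality. For the second, insert \eqref{eq:GD} and use $\int_t^{t_0}b(r)^{-2}dr=a/(4\tau b)$.
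\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The inequality follows from Theorem~\ref{thm:deficit} and \eqref{eq:Dlower}. If $\delta(\Omega)=0$, then $\cD=0$ on $M\times(s,t_0)$. Since $\cR\ge0$, \eqref{eq:Dlower} gives
\[
Z=0,\qquad\nabla^2\ell=0,\qquad\cR(\nabla\ell^\alpha,\cdot)=0.
\]
By \eqref{eq:evol}, $\partial_t\ell=\Box\ell=0$. The fields $X_\alpha=\nabla\ell^\alpha$ are orthonormal and parallel, so $\Ric(X_\alpha,\cdot)=0$ and hence $\partial_tg(X_\alpha,\cdot)=0$. Differentiating $g_t(X_\alpha,\cdot)=d\ell^\alpha$ shows that $X_\alpha$ does not depend on $t$.

By completeness, the flows of the $X_\alpha$ identify $M$ with $\R^k\times\ell^{-1}(0)$ and $g_t$ with a product metric. By continuity this holds on all of $[s,t_0]$. Letting $t\downarrow s$ in $u=\nabla F(\ell/\sqrt b)$ gives $\Omega_i=\ell^{-1}(\cC_i)$ up to null sets.

Conversely, on such a product $\nu$ is the product of a Gaussian of covariance $2\tau\Id$ and a probability measure on $M'$. Equality then holds by the definition of $I_q$.
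\end{proof}

\section{Linear coordinates on a flow}\label{sec:coord}

By parabolic scaling we assume from now on that $2\tau=1$, so that $a+b=1$. We label time slices by $a\in[0,1]$. We write $\mu_a=\nu_t$, and $\|\cdot\|_{p,a}$ for the norm of $L^p(\mu_a)$. Thus $\mu_1=\nu$, heat flows in the direction of decreasing $a$, and
\[
\frac d{da}\int\phi\,d\mu_a=-\frac12\int\Box\phi\,d\mu_a .
\]
A \emph{test function} is a smooth bounded function with bounded gradient. Fix
\[
a_2=10^{-3},\qquad a_1=3a_2,\qquad a_3=a_2/3,\qquad \kappa=\varepsilon/100 .
\]

Let $P_0:L^2(\nu)\to L^2(\mu_{a_2})$ and $P:L^2(\mu_{a_2})\to L^2(\mu_{a_3})$ be the heat operators. They and their adjoints are Markov operators, hence contractions on every $L^p$. On the mean-zero functions in $L^2(\mu_{a_2})$, let
\[
T=3P^*P.
\]
By Proposition~\ref{prop:func}(iii), $0\le T\le1$. Let $\Pi$ be the spectral projection of $T$ for $[1-\kappa,1]$.

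\begin{proposition}\label{prop:dim}
The rank of $\Pi$ is at most $(1+\varepsilon)n$.
\end{proposition}

\begin{proof}
Suppose the range of $\Pi$ contains $N$ orthonormal functions. By approximation there are orthonormal mean-zero test functions $\xi=(\xi^1,\dots,\xi^N)$ on whose span the quadratic form of $T$ is at least $1-2\kappa$. For this proof only, rescale so that $a_2=1$, and extend $\xi$ by the heat flow.

For a unit vector $e\in\R^N$, let $\sigma_e(a)=\int\ip e\xi^2d\mu_a$. By \eqref{eq:bochner},
\[
\sigma_e'=\int|\nabla\ip e\xi|^2d\mu_a,\qquad\sigma_e''\ge\int|\nabla^2\ip e\xi|^2d\mu_a .
\]
Also $\sigma_e(0)=0$, $\sigma_e(1)=1$ and $\sigma_e(1/3)\ge(1-2\kappa)/3$. Convexity gives
\[
1-2\kappa\le\sigma_e'(a)\le1+2\kappa\qquad\text{for }\tfrac13\le a\le\tfrac12 .
\]
Furthermore,
\[
\int_0^1\min\Bigl(\frac{2a}3,\frac{1-a}3\Bigr)\sigma_e''\,da=\frac13-\sigma_e\Bigl(\frac13\Bigr)\le\frac{2\kappa}3 .
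\]
Summing over an orthonormal basis, we find $a\in[\frac13,\frac12]$ with $\int|\nabla^2\xi|^2d\mu_a\le24\kappa N$.

At this time, let $S$ be the square root of the Gram matrix $\ip{\nabla\xi^\alpha}{\nabla\xi^\beta}$, and let $\bar S=\int S\,d\mu_a$. The map $L\mapsto(LL^T)^{1/2}$ is $\sqrt2$-Lipschitz for the Hilbert--Schmidt norm \cite{AY81}, so $|\nabla S|^2\le2|\nabla^2\xi|^2$. The Poincar\'e inequality gives
\[
|\bar S|^2\ge\int|S|^2d\mu_a-24\kappa N\ge(1-26\kappa)N .
\]
On the other hand, $|\bar Se|^2\le\sigma_e'\le1+2\kappa$. Since $S$ has rank at most $n$, we have $\tr S\le\sqrt n\,|S|$. Therefore
\[
|\bar S|^2\le\|\bar S\|_{\rm op}\tr\bar S\le(1+2\kappa)\sqrt{nN}.
\]
Hence $N\le n(1+2\kappa)^2(1-26\kappa)^{-2}\le(1+100\kappa)n$, because $\kappa\le1/100$.
\end{proof}

Let $\Xi=(\xi^1,\dots,\xi^N)$ be an orthonormal basis of the range of $\Pi$, and define
\begin{equation}\label{eq:Y}
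Y=a_2^{-1/2}P_0^*\,\Xi:M\to\R^N .
\end{equation}
This map is unique up to an orthogonal transformation of $\R^N$. On static $\R^n$ with $x_0=0$, the operator $T$ acts as $3^{1-j}$ on Hermite polynomials of degree $j$. There $\Xi(x)=x/\sqrt{a_2}$ and $P_0^*x=a_2y$, so $Y(y)=y$.

\section{Sharp stability}\label{sec:stab}

Fix a partition $\Omega$ with finite deficit and a number $\delta>\delta(\Omega)$. In this section $C,c$ and the constants in $O(\cdot)$ depend only on $v_*=\min v_i$. Note that $q\le1/v_*$.

We first arrange that all functions are bounded. Let $f=\lambda\sum p_i\mathbf 1_{\Omega_i}$ with $\frac12\le\lambda<1$, and define $u,w,\ell,Z,G,\cD$ from this $f$. Then $\int u_i\,d\mu_a\ge v_*$. As $\lambda\uparrow1$, the function $G$ converges boundedly to that of $\Omega$. By Theorem~\ref{thm:deficit} and \eqref{eq:GD}, we can fix $\lambda$ so that
\begin{equation}\label{eq:small}
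\int_0^1\!\int G\,d\mu_a\,da\le2\delta,\qquad\int_0^1a\int\cD\,d\mu_a\,da\le4\delta .
\end{equation}
No constant below depends on $\lambda$. Its only purpose is to make $w$ and $1/u_i$ bounded, so that Lemma~\ref{lem:heat}(ii) applies.

\subsection{Removing the weights}
Put $\omega=\sum_iu_i^{-40}$.

\begin{lemma}\label{lem:weights}
For $0<a\le a_2$, we have
\begin{gather}
|\nabla\ell|\le C,\qquad(1+|w|)^2\le C\log\omega,\qquad\|\omega\|_{4,a}+\|\ell\|_{4,a}\le C,\label{eq:bounds}\\
|Z|^2+|\nabla^2\ell|^2+\sum_\alpha\cR(\nabla\ell^\alpha,\nabla\ell^\alpha)+|\Box\ell|^2+|\nabla\Box\ell|^2\le C\omega\cD .\label{eq:ptwise}
\end{gather}
Consequently,
\begin{equation}\label{eq:43}
\int_0^{a_2}a\,\bigl\||Z|+|\nabla^2\ell|+|\Box\ell|\bigr\|_{4/3,a}^2\,da\le C\delta .
\end{equation}
\end{lemma}

\begin{proof}
Fix a unit tangent vector $X$, put $c_i=\ip{p_i}{\partial_X\ell}$, and order the indices so that $c_1\ge\dots\ge c_q$. By \eqref{eq:H}, \eqref{eq:bamler} and \eqref{eq:cut},
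\[
(c_m-c_{m+1})\sum_{i\le m<j}A_{ij}\le\sum_{i\le m<j}A_{ij}(c_i-c_j)=\sqrt b\,\partial_X\sum_{i\le m}u_i\le\sum_{i\le m<j}A_{ij}.
\]
Thus consecutive gaps are at most $1$, and $|\nabla\ell_{ij}|\le q-1$. The bound on $w$ is contained in \eqref{eq:A}.

By \eqref{eq:bamler}, $\zeta=\Phi^{-1}(u_i)$ is $b^{-1/2}$-Lipschitz. Since $\mu_a(u_i\ge v_*/2)\ge v_*/2$, concentration shows that the mean of $\zeta$ is at least $-C$. Hence $\mu_a(\zeta\le-C-R)\le2e^{-bR^2/(2a)}$, where $b/(2a)>499$. As $1/u_i\le Ce^{\zeta_-^2}$, we get $\int u_i^{-160}d\mu_a\le C$. This proves \eqref{eq:bounds}.

By \eqref{eq:A}, $A_{ij}^{-1}$ and $|H^{-1}|$ are at most $C\omega^{1/5}$. So \eqref{eq:Dlower} bounds the first three terms of \eqref{eq:ptwise} by $C\omega^{1/5}\cD$. Since $F_3,F_4,\nabla\ell$ are bounded, \eqref{eq:evol} gives $|\Box\ell|+|\nabla\Box\ell|\le C\omega^{2/5}(|Z|+|\nabla^2\ell|)$. This proves \eqref{eq:ptwise}. Finally, $\|\sqrt{\omega\cD}\|_{4/3,a}\le\|\sqrt\omega\|_{4,a}\|\sqrt{\cD}\|_{2,a}$, so \eqref{eq:43} follows from \eqref{eq:small}.
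\end{proof}

\begin{corollary}\label{cor:gap}
If $q>n+1$, then $\delta(\Omega)\ge c(v_*)>0$.
\end{corollary}

\begin{proof}
The matrix $\Id+Z$ has rank at most $n<k$, so $|Z|\ge1$. Apply \eqref{eq:43} and let $\delta\downarrow\delta(\Omega)$.
\end{proof}

Since $\mathcal A_Y\le1$, this proves \eqref{eq:main} for $q>n+1$. We assume $k\le n$ from now on.

\subsection{The tilt excess}
Let $\mathrm{St}_x$ be the set of linear maps $O:T_xM\to\R^k$ with $OO^T=\Id$ for the metric $g_t$. The trace norm of $\nabla u$ is $|\nabla u|_*=\max_{O\in\mathrm{St}_x}\ip{\nabla u}O$. Define
\[
\beta[u]=I_q(u)-\sqrt b\,|\nabla u|_*,\qquad
\rho^2=\min_{O\in\mathrm{St}_x}\sum_{i<j}A_{ij}\,|\nabla\ell_{ij}-O^Tn_{ij}|^2 .
\]
Expanding the square and using $\sqrt b\,\nabla u=H\nabla\ell$, we find
\begin{equation}\label{eq:beta}
2\beta[u]=\rho^2+G\ge0 .
\end{equation}
These definitions and \eqref{eq:beta} apply equally to the heat flow of any Borel map $M\to\lambda\Sigma$.

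\begin{lemma}\label{lem:betamono}
For every such heat flow, $\sqrt b\int\beta[u]\,d\nu_t$ is nondecreasing in $t$.
\end{lemma}

\begin{proof}
For $r>0$, let $\phi_r(L)=\tr(LL^T+r^2\Id)^{1/2}$. This is the trace norm of the block matrix $(L\ \ r\Id)$. It is smooth and convex in $L$, and increasing in $LL^T$. By \eqref{eq:bochner} and the chain rule, $\Box\phi_r(\nabla u)\le0$. By \eqref{eq:evol}, $\Box(\sqrt b\,I_q(u))=b^{-1/2}(2I_q(u)-G)$. Since $\phi_r\le|\cdot|_*+kr$, \eqref{eq:beta} gives
\[
\Box\bigl(\sqrt b\,I_q(u)-b\,\phi_r(\nabla u)\bigr)\ge b^{-1/2}\rho^2-2kr .
\]
Integrate, and let $r\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:tilt}
For the solution $u$ fixed above, $\int(\beta[u]+\rho^2)\,d\mu_{a_3}\le C\delta$.
\end{lemma}

\begin{proof}
Let $a\le a_2$ be such that $\int\cD\,d\mu_a<\infty$. The singular value decomposition of $\nabla\ell$ gives $\rho\le C|Z|$. Hence $(\int\rho\,d\mu_a)^2\le C\int\cD\,d\mu_a$ by Lemma~\ref{lem:weights}.

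The function $\rho$ is bounded and locally Lipschitz. Transport a minimizing $O$ parallel along geodesics, and use \eqref{eq:A} and \eqref{eq:bounds} to differentiate $\sqrt{A_{ij}}$. This gives, almost everywhere,
\[
|\nabla\rho|\le\Bigl(\sum_{i<j}A_{ij}|\nabla^2\ell_{ij}|^2\Bigr)^{1/2}+C(1+|w|)\rho,
\qquad\text{so}\qquad|\nabla\rho|^2\le C\cD+C\rho^2\log\omega .
\]
In particular $X=\int|\nabla\rho|^2d\mu_a$ is finite. The Poincar\'e inequality, the variational formula for entropy and the log-Sobolev inequality give
\begin{align*}
\int\rho^2d\mu_a&\le aX+C\int\cD\,d\mu_a,\\
\int\rho^2\log\omega\,d\mu_a&\le\Ent_{\mu_a}(\rho^2)+\log\|\omega\|_{1,a}\int\rho^2d\mu_a\le2aX+C\int\rho^2d\mu_a .
\end{align*}
Thus $X\le C\int\cD\,d\mu_a+CaX$. There is therefore $a_0=a_0(v_*)\in(0,a_3]$ such that $\int\rho^2d\mu_a\le C\int\cD\,d\mu_a$ whenever $a\le a_0$.

By \eqref{eq:small}, some $a\in[a_0/2,a_0]$ has $\int(G+\cD)\,d\mu_a\le C\delta$. At this time $\int\beta[u]\,d\mu_a\le C\delta$ by \eqref{eq:beta}. Lemma~\ref{lem:betamono} transfers the bound to the earlier slice $a_3$, and $\rho^2\le2\beta[u]$ there.
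\end{proof}

\subsection{Comparison with the linear coordinates}
The next lemma is an approximate form of Gaussian integration by parts. It is essential that its error term involves no derivative of $\psi$.

\begin{lemma}\label{lem:ibp}
Let $\psi$ be a test function on the slice $a_2$, extended by the heat flow. Define the $\R^k$-valued functions
\[
\mathsf C(a)=\Cov_{\mu_a}(\ell,\psi),\qquad\mathsf L(a)=\int\ip{\nabla\ell}{\nabla\psi}\,d\mu_a .
\]
Then $|\mathsf C(a)-a\,\mathsf L(a_3)|\le C\sqrt\delta\,\|\psi\|_{4,a_2}$ for $0\le a\le a_2$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ has mean zero and $\|\psi\|_{4,a_2}=1$. Proposition~\ref{prop:func}(iii) and (iv) give
\begin{equation}\label{eq:psi}
\|\psi\|_{4,a}\le C\sqrt a,\qquad(a_2-a)\,\|\nabla\psi\|_{4,a}^2\le1 .
\end{equation}
For the first bound when $a\le a_3$, we used $\|\psi\|_{4,a}\le\|\psi\|_{2,3a}$. Now $\mathsf C(0)=0$ and $\mathsf C'=\mathsf L-\frac12\int\psi\,\Box\ell\,d\mu_a$. By \eqref{eq:psi} and \eqref{eq:43},
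\begin{equation}\label{eq:CL}
\int_0^{a_2}|\mathsf C'-\mathsf L|\,da\le C\int_0^{a_2}\sqrt a\,\|\Box\ell\|_{4/3,a}\,da\le C\sqrt\delta .
\end{equation}

Next put $\mathcal B=|\nabla^2\psi|^2+\cR(\nabla\psi,\nabla\psi)+|\nabla\psi|^2$. Since $\omega$ is a convex function of $u$, we have $\Box\omega\le0$. Since $|\nabla u|\le C$, we have $|\nabla\omega|^2\le C\omega^3$. So \eqref{eq:bochner} and Young's inequality give
\[
\Box(\omega|\nabla\psi|^2)\le-\omega\mathcal B+C\omega^2|\nabla\psi|^2 .
\]
Integrate this against $(a_2-a)^2d\mu_a\,da$, and integrate by parts in $a$. The boundary term at $a=0$ has a favorable sign. By \eqref{eq:bounds} and \eqref{eq:psi},
\[
\int_0^{a_2}(a_2-a)^2\int\omega\mathcal B\,d\mu_a\,da\le C\int_0^{a_2}(a_2-a)\int\omega^2|\nabla\psi|^2d\mu_a\,da\le C .
\]
By \eqref{eq:bochner} and \eqref{eq:ptwise}, $|\mathsf L'|\le C\int\sqrt{\cD}\sqrt{\omega\mathcal B}\,d\mu_a$. The Cauchy--Schwarz inequality and \eqref{eq:small} now yield
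\[
\int_0^{a_2}|\mathsf L(a)-\mathsf L(a_3)|\,da\le C\int_0^{a_2}a\,(a_2-a)\,|\mathsf L'|\,da\le C\sqrt\delta .
\]
Together with \eqref{eq:CL}, this proves the lemma.
\end{proof}

For $j=2,3$, let $\ell_{(j)}$ be the restriction of $\ell$ to the slice $a_j$, minus its $\mu_{a_j}$-mean.

\begin{proposition}\label{prop:linear}
If $\sqrt\delta\le c\kappa$, then $N\ge k$, and there is a linear map $O:\R^N\to\R^k$ with $OO^T=\Id$ and
\[
\bigl\|\ell_{(2)}-\sqrt{a_2}\,O\,\Xi\bigr\|_{4/3,a_2}\le C\sqrt\delta/\kappa .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:ibp} gives $|3\mathsf C(a_3)-\mathsf C(a_2)|\le C\sqrt\delta\,\|\psi\|_{4,a_2}$ for all test functions. By duality, this is the first of the estimates
\begin{equation}\label{eq:pair}
\|3P^*\ell_{(3)}-\ell_{(2)}\|_{4/3,a_2}\le C\sqrt\delta,\qquad\|P\ell_{(2)}-\ell_{(3)}\|_{4/3,a_3}\le C\sqrt\delta .
\end{equation}
The second follows from Lemma~\ref{lem:heat}(ii) and \eqref{eq:43}.

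Let $V(a)$ be the covariance matrix of $\ell$ under $\mu_a$. Since $\ell$ is bounded in $L^4$, \eqref{eq:pair} gives $3V(a_3)=V(a_2)+O(\sqrt\delta)$. Also
\[
V'=\Id+\int Z\,d\mu_a-\tfrac12\Cov_{\mu_a}(\Box\ell,\ell)-\tfrac12\Cov_{\mu_a}(\ell,\Box\ell),
\]
so $V(a_2)-V(a_3)=\frac23a_2\Id+O(\sqrt\delta)$ by \eqref{eq:43}. Hence $V(a_2)=a_2\Id+O(\sqrt\delta)$.

Let $\phi=T\ell_{(2)}$, and take all norms on the slice $a_2$. By \eqref{eq:pair}, $\|\phi-\ell_{(2)}\|_{4/3}\le C\sqrt\delta$. As $\|\phi\|_4\le C$, the covariance of $\phi$ is also $a_2\Id+O(\sqrt\delta)$. The spectral theorem and Proposition~\ref{prop:func}(iv) give
\[
\kappa\,\|\phi-\Pi\phi\|_2\le\|(1-T)\phi\|_2=\|T(\ell_{(2)}-\phi)\|_2\le3\,\|\ell_{(2)}-\phi\|_{4/3}\le C\sqrt\delta .
\]
Write $\Pi\phi=\sqrt{a_2}\,B\,\Xi$ with $B:\R^N\to\R^k$ linear. Then $|BB^T-\Id|\le C\sqrt\delta/\kappa$. If $c$ is small, $B$ has rank $k$, and $O=(BB^T)^{-1/2}B$ satisfies $|B-O|\le C\sqrt\delta/\kappa$. The triangle inequality completes the proof.
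\end{proof}

It remains to return to the slice $t=s$.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $Y$ be the map \eqref{eq:Y}. The bound on $N$ is Proposition~\ref{prop:dim}. We show that $\mathcal A_Y(\Omega)\le C\sqrt\delta/\kappa$; letting $\delta\downarrow\delta(\Omega)$ then gives \eqref{eq:main}. Since $\mathcal A_Y\le1$, we may assume $\sqrt\delta\le c\kappa$.

Take $O$ from Proposition~\ref{prop:linear}, and put $m=\int\ell\,d\mu_{a_3}$. It suffices to bound, for each $i\ne j$, the measure of
\[
D=\Omega_i\cap\{m+OY\in\cC_j\}.
\]
Move $D$ from the cell $i$ to the cell $j$. That is, let $\psi$ be the heat flow of $\lambda(p_j-p_i)\mathbf 1_D$. Then $u+\psi$ and $\bar u=u+\frac12\psi$ are heat flows of maps into $\lambda\Sigma$. The components of $\psi$ are test functions on the slice $a_2$. Put $R=\|\psi\|_{2,a_1}$. Jensen's inequality and Proposition~\ref{prop:func} give
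\begin{equation}\label{eq:R}
\nu(D)\le2R,\qquad\|\psi\|_{4,a_2}\le R,\qquad\|\nabla\psi\|_{4,a_3}\le CR .
\end{equation}
We estimate
\[
\mathcal X=\int\bigl(\ip\ell\psi+b\ip{\nabla\ell}{\nabla\psi}\bigr)\,d\mu_{a_3}
\]
from both sides.

For the lower bound, apply Lemma~\ref{lem:ibp} to the components of $\psi$, at $a=a_3$ and at $a=a_2$. Using $a_3+b=1$, then Proposition~\ref{prop:linear} and \eqref{eq:Y}, we obtain
\begin{align*}
\mathcal X&=\Bigl\langle m,\int\psi\,d\mu_{a_3}\Bigr\rangle+\frac1{a_2}\int\ip{\ell_{(2)}}\psi\,d\mu_{a_2}+O(\sqrt\delta\,R)\\
&=\lambda\int_D\ip{m+OY}{p_j-p_i}\,d\nu+O(\sqrt\delta\,R/\kappa).
\end{align*}
The last integrand is nonnegative, because $m+OY\in\cC_j$ on $D$. Hence
\begin{equation}\label{eq:Xlower}
\mathcal X\ge-C\sqrt\delta\,R/\kappa .
\end{equation}

For the upper bound, fix a point $x$ of the slice $a_3$, and let $O_x\in\mathrm{St}_x$ attain $|\nabla u|_*$. The same $O_x$ attains the minimum defining $\rho$, so $|\nabla\ell-O_x|\le C\sqrt\omega\,\rho$. By concavity of $I_q$ and \eqref{eq:DI},
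\[
\beta[\bar u]\le I_q(\bar u)-\sqrt b\,\ip{\nabla\bar u}{O_x}\le\beta[u]-\tfrac12\ip w\psi-\tfrac12\sqrt b\,\ip{\nabla\psi}{O_x}.
\]
Therefore
\[
\ip\ell\psi+b\ip{\nabla\ell}{\nabla\psi}\le2\sqrt b\,\bigl(\beta[u]-\beta[\bar u]\bigr)+C\sqrt\omega\,\rho\,|\nabla\psi| .
\]
Integrating, and using Lemma~\ref{lem:tilt}, \eqref{eq:bounds} and \eqref{eq:R}, we get
\[
\mathcal X\le C\delta+C\sqrt\delta\,R-2\sqrt b\int\beta[\bar u]\,d\mu_{a_3}.
\]
The trace norm is convex, and $\nabla^2I_q=-H^{-1}\le-\Id/q$ by \eqref{eq:cut}. So on every slice
\[
\beta[\bar u]\ge\tfrac12\beta[u]+\tfrac12\beta[u+\psi]+\frac{|\psi|^2}{8q}\ge\frac{|\psi|^2}{8q}.
\]
We use this on the slice $a_1$, and apply Lemma~\ref{lem:betamono} to $\bar u$. It follows that $\int\beta[\bar u]\,d\mu_{a_3}\ge cR^2$. Combined with \eqref{eq:Xlower}, this gives
\[
cR^2\le C\delta+C\sqrt\delta\,R/\kappa .
\]
Thus $\nu(D)\le2R\le C\sqrt\delta/\kappa$. Summing over $i\ne j$ bounds the distance from $\Omega$ to the pull-back of the simplicial partition $\{y:m+Oy\in\cC_i\}$, and the theorem follows.
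\end{proof}

\begin{remark}[The exponent is optimal]\label{rem:sharp}
Consider static $\R^n$ with $n\ge2$ and $q\le n+1$. Take a simplicial partition and a ball that meets only two of its cells. Inside the ball, replace their flat interface by the graph of $r\phi$, where $\phi\ne0$ is smooth and compactly supported. The deficit is a smooth nonnegative function of $r$ that vanishes at $0$, so it is $O(r^2)$. Any two cells of a simplicial partition are separated by a hyperplane, and within the ball the subgraph of $r\phi$ differs from every half-space by a set of measure at least $c|r|$. Hence $\mathcal A_Y\ge c|r|$, and \eqref{eq:main} fails with any exponent smaller than $2$.
\end{remark}

\end{document}
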